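\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Pf}{\noindent {\em Proof.} }
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{defi-lem}[theo]{Definition-Lemma}
\newtheorem{ex}[theo]{Example}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\cH{{\cal H}}
\def\K{{\cal K}}
\def\cR{{\cal R}}
\def\cS{{\cal S}}
\def\gtS{\mathfrak{S}}
\def\gta{\mathfrak{a}}
\def\gtg{\mathfrak{g}}
\def\gth{\mathfrak{h}}
\def\gtm{\mathfrak{m}}
\def\gtp{\mathfrak{p}}
\def\gtt{\mathfrak{t}}
\def\ind{{\rm ind}}
\def\ev{{\rm ev}}
\def\Op{{\rm Op}}
\def\Ad{{\rm Ad}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\hol{{\rm hol}}
\def\hotimes{\hat\otimes}
\def\cqfd{\hfill$\blacksquare$\medskip}

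\begin{document}

\title{Recovering the symbol from the index\\ on manifolds with a proper Lie group action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a proper action of a Lie group $G$ on a manifold $X$, Kasparov's theorem computes the index of a transversally elliptic operator from its symbol. We prove the converse. If $X/G$ is compact and the Weyl group of $G$ is finite, the index map is isomorphic to the inclusion of a direct sum of finitely generated groups into their product. Neither assumption can be removed. As an application, we show that the distributional index on a representation space of any compact Lie group is injective, and we find its range for connected groups. This extends a theorem of De Concini, Procesi and Vergne on abelian groups.
\end{abstract}

\section{Introduction}

Let a Lie group $G$ act properly on a manifold $X$. An invariant transversally elliptic (t-elliptic) operator on $X$ has an index in $K^*(C^*(G,C_0(X)))$. When $X/G$ is compact, its symbol is a class in Atiyah's group $K^*_G(T^*_GX)$, where $T^*_GX$ is the union of the conormal bundles of the orbits. Kasparov's main theorem on these operators (\cite{Ka16}, 8.18; \cite{Ka22}, 10.3) computes the index from the symbol. Here we compute the symbol from the index, and the whole index group from the symbol group.

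For elliptic operators, the passage from symbol to index is the Poincar\'e duality isomorphism. In the transverse case one cannot expect an isomorphism: for the circle acting on a point, the index map is the inclusion $\bigoplus_\Z\Z\subset\prod_\Z\Z$. We show that this example is typical.

All maximal compact tori $T$ of $G$ are conjugate. We call $W_G=N_G(T)/Z_G(T)$ the \emph{Weyl group} of $G$. It is finite if $G$ is almost connected, linear or discrete. Our results are the following.

\medskip

$1^{\rm o}$ (Theorem \ref{main}.) \emph{If $W_G$ is finite and $X/G$ is compact, there are finitely generated groups $P_1,P_2,\dots$ and isomorphisms
$$K^*_G(T^*_GX)\simeq\bigoplus_nP_n,\qquad K^*(C^*(G,C_0(X)))\simeq\prod_nP_n$$
which turn the index map into the natural inclusion.} The symbol is recovered from the index by an explicit $KK$-product (theorem \ref{inverse}).

\smallskip

$2^{\rm o}$ (Section \ref{examples}.) \emph{If $W_G$ is infinite, there is a proper $G$-manifold with compact quotient for which the index map is not injective. If $X/G$ is not compact, injectivity can fail already for the circle.}

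\smallskip

$3^{\rm o}$ (Theorem \ref{linear}.) \emph{Let $V$ be a real representation of a compact Lie group $G$. Then $K^1_G(T^*_GV)=0$, and the distributional index is injective on $K^0_G(T^*_GV)$. For connected $G$, its range is given explicitly by difference equations.}

\medskip

On the way we show that, for classical symbols and in $E$-theory, the index formula itself needs neither properness nor an invariant metric (theorem \ref{index}). This part is a direct application of Connes' tangent groupoid \cite{Co}.

Atiyah and Singer \cite{At} reduced the calculation of distributional indices to linear actions and computed $K^0_G(T^*_GV)$ for the circle. De Concini, Procesi and Vergne \cite{DPV} proved $3^{\rm o}$ for abelian groups; see also Paradan's account \cite{Pa}. I know of no earlier version for non-abelian groups. A duality between symbol and index for all proper actions was stated in \cite{Ka16}. It was replaced in the preliminary text \cite{Ka22} by theorems 7.11, 8.10 and 10.6, which would imply that the index map is always injective. However, theorem 7.11 there fails for the rotation of the $2$-sphere (see the Appendix), and by $2^{\rm o}$ injectivity fails in this generality. These remarks do not concern theorem 10.3 of \cite{Ka22}.

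The plan of inverting the index by an orbital Dirac element is Kasparov's. Our element is a version of the Dirac family of Freed, Hopkins and Teleman \cite{FHT}. The passage from $T^*_GX$ to the isotropy Lie algebras is a real analogue of dimensional reduction \cite{Da}. The truncation by weights was suggested by the window subcategories of \v Spenko and Van den Bergh \cite{SV}; Bu, P\u adurariu and Toda \cite{BPT} construct such categories for algebraic stacks, also with the help of a norm on cocharacters. The main new step is theorem \ref{split}, where two opposite truncations are compared on the space of commuting pairs.

\bigskip

\noindent{\bf\large Brief contents:}

\medskip

\noindent-- Technical tools and the index map: sections 2--3.

\noindent-- The isotropy algebra and the splitting of its $K$-theory: section 4.

\noindent-- The inverse index theorem and duality: sections 5--6.

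\noindent-- Linear actions: section 7.

\noindent-- Examples showing that the assumptions are needed: section 8.

\noindent-- Comments on \cite{Ka22}: Appendix.

\bigskip

\noindent{\bf\large Notational references:}

\medskip

\noindent-- Groups and manifolds are second countable, and crossed products are full. For $\cR KK$, the descent map $j^G$ and the Clifford algebra $Cl_W(N)$ of a Euclidean bundle $W$ over a space $N$, see \cite{Ka88}. Clifford multiplication is denoted by $c$, with $c(w)^2=|w|^2$.

\noindent-- We write $K^G_*(B)=K_*(C^*(G,B))$ and $K^*_G(N;W)=K^G_*(Cl_W(N))$.

\noindent-- As in \cite{Ka22}, $\tau$ is the tangent bundle of $X$, $M_x$ is the stabilizer of $x$, $\gtm_x$ is its Lie algebra, and $\gtg_X=X\times\gtg$ with the diagonal action.

\section{Technical tools}

\subsection{Crossed products as families}\label{families}

Let $N$ be a proper $G$-space with a Euclidean $G$-bundle $W$. Let $G$ act on $L^2(G)$ by the unitary right translations $R_g$. Then $C^*(G,Cl_W(N))$ is the algebra of equivariant norm-continuous families
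$$T_n\in\K(L^2(G))\otimes Cl(W_n),\qquad n\in N,$$
whose norm vanishes at infinity of $N/G$ (\cite{Ka22}, 4.5). We let these operators act on $L^2(G)\otimes Cl(W_n)$. The canonical multiplier $u_g$ is the left translation, and a section $b$ acts at the point $n$ as multiplication by the function $g\mapsto g^{-1}b(gn)$.

This is a $C_0(N/G)$-algebra. Its fiber over the orbit of $n$ consists of the $M_n$-invariant operators and is Morita equivalent to $C^*(M_n,Cl(W_n))$. For the spaces considered below, the orbit types give a composition series whose quotients are locally Morita equivalent to commutative algebras or to their products with $Cl_1$. So these algebras and their subquotients belong to the bootstrap class.

The following lemma is well known (cf. \cite{Dad}).

\begin{lem}\label{fiber}
Let $N$ be a finite-dimensional, second countable, locally compact space and $B$ a $C_0(N)$-algebra. If all fibers of $B$ have zero $K$-theory, then $K_*(B)=0$.
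\end{lem}

\Pf Embedding $N$ in a cube and arguing by induction on its dimension, we may assume that $N=[0,1]$. By the Mayer--Vietoris sequence, a non-zero class stays non-zero on one of the two halves of the interval. Repeating this and using the continuity of $K$-theory, we find a fiber in which it is non-zero. \cqfd

\subsection{Classes with support}\label{support}

Let $\sigma$ be an invariant odd self-adjoint contraction of an equivariant continuous field of graded Hilbert spaces over $N$. (In odd degree the field also carries an action of $Cl_1$.) Suppose that $1-\sigma^2$ is a continuous family of compact operators which vanishes outside a closed invariant set $C$. Let $s$ be an invariant section of $W$ such that $C\cap s^{-1}(0)$ is $G$-compact. Choose an invariant continuous function $\delta>0$ for which $C\cap\{|s|\le\delta\}$ is $G$-compact, and put $\beta=c(s)/\max(|s|,\delta)$. The operator
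$$\beta\hotimes1+(1-\beta^2)^{1/2}\hotimes\sigma$$
has square $1$ outside a $G$-compact set. It defines a class $[s,\sigma]\in K^*_G(N;W)$ which does not depend on $\delta$.

This class is compatible with restriction to closed invariant subsets, and it comes from any open invariant neighborhood of $C\cap s^{-1}(0)$. It is unchanged by a homotopy along which this set stays in a fixed $G$-compact set. Its product with Clifford multiplication by a section $s'$ of a second bundle is $[(s,s'),\sigma]$. In particular, Thom isomorphisms are written in this form.

\subsection{Asymptotic morphisms}\label{asympt}

Let $\cS$ be $C_0(\R)$ graded by parity. An asymptotic morphism from $\cS\hotimes A$ to $B\hotimes\K$ induces a map $K_*(A)\to K_*(B)$. This map depends only on the homotopy class and is compatible with composition. For an unbounded Kasparov cycle with operator $D$, the asymptotic morphism $f\hotimes a\mapsto f(tD)a$, $t\to0$, induces the Kasparov product with this cycle. See \cite{HG}.

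\section{The index map}

In this section the action of $G$ on $X$ is smooth and otherwise arbitrary. Let $\cH$ be the Hilbert space of half-densities on $X$ and $U_g$ the representation of $G$ in it. For $e\in\gtg$, write $U_{\exp te}=\exp(itL^X_e)$. The semiclassical symbol of $hL_e^X$ is $\langle\mu,e\rangle$, where $\mu:T^*X\to\gtg^*$ is the moment map. We have $T^*_GX=\mu^{-1}(0)$.

Let $\bar T^*X$ be the fiberwise radial compactification of $T^*X$, and $S^*_GX$ the part of the closure of $T^*_GX$ lying at infinity. Put
$$\Omega=\bar T^*X-S^*_GX,\qquad\gtS=C_0(\Omega).$$
For classical symbols, $\gtS$ plays the role of the algebra $\gtS_{tr}(X)$ of \cite{Ka22}.

Let $\Psi$ be the $C^*$-algebra of bounded families $(P_h)_{0<h\le1}$ generated by $C_0(0,1]\otimes\K(\cH)$ and by the compactly supported semiclassical quantizations $\Op_h(a)$, $a\in C_c^\infty(\bar T^*X)$. The semiclassical calculus (\cite{DZ}, appendix E) gives an exact sequence
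$$0\to C_0(0,1]\otimes\K(\cH)\to\Psi\to C_0(\bar T^*X)\to0.$$
It is equivariant, since the calculus is invariant under diffeomorphisms. The action on $\Psi$ is continuous because $[L^X_e,\Op_h(a)]$ is bounded uniformly in $h$. Denote by $\Psi_{tr}$ and $\Psi_0$ the preimages of $\gtS$ and of $C_0(T^*X)$.

\begin{lem}\label{compact}
The covariant representation $P\mapsto P_h$, $g\mapsto U_g$ defines a homomorphism $\ev_h:C^*(G,\Psi_{tr})\to\K(\cH)$.
\end{lem}

\Pf Let $a\in C_c^\infty(\Omega)$ and let $\{e_k\}$ be a basis of $\gtg$. On the support of $a$ we have $|\mu(y,\eta)|\ge{\rm const}\cdot|\eta|$ for large $\eta$. Hence $a=a_0+\sum_ka_k\langle\mu,e_k\rangle$ with symbols $a_k$ of order $-1$. So $\Op_h(a)=T_0+\sum_kT_kL^X_{e_k}$ with compact operators $T_k$. It remains to note that $L^X_e\int f(g)U_g\,dg$ is bounded for $f\in C^\infty_c(G)$. \cqfd

The symbol map $\ev_0:C^*(G,\Psi_{tr})\to C^*(G,\gtS)$ is surjective, and its kernel is contractible. So it is invertible in $E$-theory.

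\begin{defi}
We put $[\D]=[\ev_0]^{-1}\otimes[\ev_1]\in E(C^*(G,\gtS),\C)$.
\end{defi}

Let $F$ be a bounded, properly supported, odd self-adjoint classical pseudo-differential operator of order $0$ on a graded Hermitian $G$-bundle $E$. We call $F$ \emph{t-elliptic} if, on $S^*_GX$, its principal symbol is $G$-invariant and has square $1$. Any bounded odd self-adjoint extension $\sigma_F$ of the principal symbol to $\bar T^*X$ defines a class
$$[\sigma_F]\in\cR KK^G(X;C_0(X),\gtS).$$
We call $\cR KK^G_*(X;C_0(X),\gtS)$ the \emph{symbol group}.

\begin{theo}\label{index}
For any smooth action and any t-elliptic $F$, the pair $(L^2(E),F)$ defines a class $\ind(F)\in K^0(C^*(G,C_0(X)))$, and
$$\ind(F)=j^G([\sigma_F])\otimes_{C^*(G,\gtS)}[\D]$$
in $E$-theory. If the action is proper, the formula holds in $KK$-theory.
\end{theo}

\Pf By the noncommutative Tietze theorem, $\sigma_F$ lifts to an odd self-adjoint operator ${\bf F}=(F_h)$ on the Hilbert module $C_0(E)\otimes_{C_0(X)}\Psi$. Let $a\in C_0(X)$ and $g\in G$. The operators $[{\bf F},a]$, $a({\bf F}^2-1)$ and $a(g{\bf F}-{\bf F})$ are compact on this module, and their symbols vanish on $S^*_GX$. So we obtain $[{\bf F}]\in KK^G(C_0(X),\Psi_{tr})$.

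The image of $j^G([{\bf F}])$ under $\ev_0$ is $j^G([\sigma_F])$. Its image under $\ev_1$ is the cycle $(L^2(E),F_1)$, and $F_1-F$ is locally compact. This proves the formula. For a proper action, $C^*(G,\gtS)$ is nuclear, so $\ev_0$ is invertible in $KK$. \cqfd

\emph{From now on the action is proper.} We fix an invariant complete metric on $X$ and an invariant Euclidean metric $|\cdot|_x$ on $\gtg_X$. The \emph{index map} is defined on the whole symbol group by
$$\ind(\sigma)=j^G(\sigma)\otimes[\D]\in K^*(A_X),\qquad A_X=C^*(G,C_0(X)).$$

After averaging and functional calculus, a symbol class is represented by an operator $\sigma$ over $\Omega$ as in subsection \ref{support}, with $C$ proper over $X$. For a closed invariant $G$-compact set $Y\subset X$, it restricts to a class $\sigma|_Y\in K^*_G(T^*_GX|_Y)$. If $X$ is $G$-compact, this identifies the symbol group with $K^*_G(T^*_GX)$. Indeed, the symbol group is then $K^G_*(\gtS)$ by \cite{KS03}, 5.4, and $\Omega-T^*_GX$ is a product with the half-line $(0,\infty]$.

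\section{$K$-theory of the isotropy algebra}

Fix a closed invariant $G$-compact set $Y\subset X$.

\begin{defi}
Put $W=\tau\oplus\gtg_X$ and $I=\{(x,v):x\in Y,\ v\in\gtm_x\}$. The isotropy algebra is $\A=C^*(G,Cl_W(I))$.
\end{defi}

\subsection{Transfer of symbols}

We denote points of $I\times T^*X$ by $(x,v,y,\eta)$. Let $\mu^\sharp\in\gtg$ be the vector dual to $\mu(y,\eta)$ for the metric $|\cdot|_x$. Choose $\varepsilon$ smaller than the injectivity radius at all points of $Y$. Let $N\subset I\times T^*X$ be the open set where $d(x,y)<\varepsilon$, and put $z=\exp_x^{-1}(y)\in\tau_x$.

On the Hilbert module $\A\otimes\cH$, consider the covariant representation
$$b\otimes P\mapsto b\otimes P_h,\qquad g\mapsto u_g\otimes U_g.$$
We denote by $\phi_h$ the resulting representations of $C^*(G,Cl_W(I)\otimes\Psi)$ and of $C^*(G,Cl_\tau(Y)\otimes\Psi)$. On $C^*(G,Cl_W(I)\otimes\Psi_0)$ they take values in $\A\otimes\K(\cH)$. Inverting the symbol map and applying $\phi_1$, we get a homomorphism
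$$q:K^*_G(I\times T^*X;W)\to K_*(\A).$$

\begin{prop}\label{transfer}
There is an isomorphism $K^*_G(T^*_GX|_Y)\simeq K_*(\A)$ which, for every symbol class $\sigma$, takes $\sigma|_Y$ to
$$\hat\sigma=q(\omega),\qquad\omega=[(z,\mu^\sharp-v),\sigma(y,\eta)]\in K^*_G(N;W).$$
\end{prop}

\Pf Consider the space
$$Z=\{(x,\eta,v)\in T^*X|_Y\times\gtg:\langle\mu(x,\eta),v\rangle\le0\}$$
and its closed subsets $Z_1=\{\mu=0\}$ and $Z_2=\{v\in\gtm_x\}$. On $Z-Z_1$ the variable $v$ runs over a closed half-space, and on $Z-Z_2$ the variable $\eta$ does. So both complements are, equivariantly over $Y$, products with $[0,\infty)$. Hence the restrictions to $Z_1$ and $Z_2$ are isomorphisms. Parallel transport of $\eta$ from $y$ to $x$ makes $N$ a ball bundle over $Z_2$, with fiber coordinate $z$. Together with the Thom isomorphisms defined by $-v$ and $z$, this gives
$$K^*_G(T^*_GX|_Y)\simeq K^*_G(Z_1;\gtg_X)\simeq K^*_G(Z;\gtg_X)\simeq K^*_G(Z_2;\gtg_X)\simeq K^*_G(N;W).$$

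On $Z$ the section $\mu^\sharp-v$ vanishes only where $\mu=v=0$. So the class $[\mu^\sharp-v,\sigma]$ is defined on $Z$, and it restricts on $Z_1$ to the Thom image of $\sigma|_Y$. Its image in $K^*_G(N;W)$ is given by the same formula as $\omega$, but with $(y,\eta)$ transported to $x$ in the arguments of $\mu$ and $\sigma$. Moving these arguments along the geodesic from $x$ to $y$ changes nothing where $z=0$. So this is an admissible homotopy, and the image is $\omega$.

It remains to show that $q$ is bijective on $K^*_G(N;W)$. Let $U_x$ be the $\varepsilon$-ball around $x$. Take the hereditary subalgebra of $Cl_W(I)\otimes\Psi_0$ whose fiber at $(x,v)$ is $Cl(W_x)\otimes\Psi_0(U_x)$. Its symbol algebra is $Cl_W(N)$. Evaluation at $h=1$ maps it onto an algebra with fibers $Cl(W_x)\otimes\K(L^2(U_x))$, which is Morita equivalent to $Cl_W(I)$. The map $\Psi_0(U_x)\to\K(L^2(U_x))$ is a $KK^{M_x}$-equivalence, because the Bott symbol has equivariant index $1$ \cite{AS}. Now apply lemma \ref{fiber}, over $I/G$, to the crossed product of the kernel of the evaluation. \cqfd

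\subsection{Weights}

For $e\in\gtg$, write $R_{\exp te}=\exp(itL_e)$. For $v\in\gtm_x$, let $\gamma(v)$ be the self-adjoint element of pure degree two in $Cl(W_x)$ such that conjugation by $\exp(it\gamma(v))$ is the action of $\exp tv$. Put
$$\nu(v)=L_v+\gamma(v).$$
This operator depends linearly on $v$. If $v$ runs over the Lie algebra $\gta$ of a torus $A\subset M_x$, the joint eigenvalues lie in $\frac12\hat A$, where $\hat A\subset\gta^*$ is the weight lattice.

The unitaries $\exp(it\nu(v))$ form a strictly continuous one-parameter group of even multipliers of $\A$. At the point $(x,v)$ they implement the action of $\exp tv$, which fixes this point. Therefore they are \emph{central}, and $\nu$ is a continuous real function on the spectrum of $\A$. So is $|v|$. A system of inequalities between such functions defines a locally closed subset of the spectrum. We denote the corresponding subquotient by $\A\{\dots\}$.

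\begin{defi}
For $r>0$, put $Q_r=\A\{\nu\le r|v|\}$, and let $p_r:\A\to Q_r$ be the quotient map. We call $r$ regular if $r\ne|\lambda|_x$ for all $x\in Y$, all tori $A\subset M_x$ and all $\lambda\in\frac12\hat A$.
\end{defi}

The norm of an element in $Q_r$ is the supremum of the norms of the operators of the family, restricted to the spectral subspaces $\nu(v)\le r|v|$.

\begin{lem}\label{regular}
If $W_G$ is finite, the metric on $\gtg_X$ can be chosen so that all but countably many $r$ are regular.
\end{lem}

\Pf Choose a $W_G$-invariant Euclidean norm on the Lie algebra $\gtt$ of $T$. Suppose that $v$ and $\Ad(g)v$ both lie in $\gtt$. Then $T$ and $g^{-1}Tg$ are maximal compact tori of the centralizer of $v$, so they are conjugate in it. Hence $\Ad(g)v\in W_G\cdot v$, and the norm extends to an invariant function on $\Ad(G)\gtt$.

This set contains the Lie algebra $\gth$ of any compact subgroup $H$. The square of our function is a Weyl invariant quadratic form on a Cartan subalgebra of $\gth$, so it is a quadratic form on $\gth$. Extend it to an $H$-invariant Euclidean metric on $\gtg$. This defines a metric on $\gtg_X$ over any tube $G\times_HS$. Glue these metrics by an invariant partition of unity. On each $\gtm_x$ the resulting norm is our invariant function. Every torus in $M_x$ is conjugate to one of the countably many subtori of $T$, and the assertion follows. \cqfd

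\subsection{The splitting theorem}

Let $H\subset M_x$ be a closed subgroup and $A$ a central torus of $H$. Consider the algebra
$$C=C_0(\gth,\K(L^2(G))\otimes Cl(W_x))^H,$$
with variable $w\in\gth$. The joint eigenspaces of the operators $\nu(e)$, $e\in\gta$, decompose it into a direct sum of ideals $C_\lambda$, $\lambda\in\frac12\hat A$.

\begin{lem}\label{halfline}
If $|\lambda|>r$, the algebras $C_\lambda\{\nu(w)\ge r|w|\}$ and $C_\lambda\{\nu(w)\le r|w|\}$ have zero $K$-theory.
\end{lem}

\Pf Let $e\in\gta$ be the unit vector with $\lambda(e)=|\lambda|$. It is fixed by $H$. Writing $w=w_0+te$ with $w_0\perp e$, we get $C_\lambda=C'\otimes C_0(\R)$ and $\nu(w)=\nu(w_0)+t|\lambda|$. Regard our two algebras as $C_0(\R^2)$-algebras by means of the functions $a=|w_0|$ and $b=\nu(w_0)$. The function
$$t\mapsto b+t|\lambda|-r\sqrt{a^2+t^2}$$
is an increasing homeomorphism of $\R$, because $|\lambda|>r$. So each fiber is the tensor product of a fiber of $C'$ with $C_0$ of a closed half-line. Apply lemma \ref{fiber}. \cqfd

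Now introduce the space of commuting pairs
$$I_2=\{(x,v,v'):x\in Y,\ v,v'\in\gtm_x,\ [v,v']=0\}$$
and the algebra $\A_2=C^*(G,Cl_W(I_2))$. Both $\nu=\nu(v)$ and $\nu'=\nu(v')$ are central for $\A_2$. Put
$$B_r=\A_2\{\nu'\ge r|v'|\}.$$
Restriction to $v'=0$ gives a surjection $B_r\to\A$.

\begin{theo}\label{split}
$1^{\rm o}$ If $r$ is regular, the composition $B_r\to\A\to Q_r$ induces an isomorphism in $K$-theory.

$2^{\rm o}$ Let $r_1<r_2<\cdots$ be regular numbers tending to infinity. There is a decomposition $K_*(\A)=\bigoplus_nP_n$ such that $p_{r_n}$ induces a surjection with kernel $\bigoplus_{k>n}P_k$.
\end{theo}

\Pf $1^{\rm o}$ The kernel of $B_r\to Q_r$ is an extension of $J_2$ by $J_1$, where
$$J_1=\A_2\{\nu'\ge r|v'|,\ \nu>r|v|\},\qquad J_2=\A_2\{\nu'\ge r|v'|,\ v'\ne0,\ \nu\le r|v|\}.$$

Regard $J_1$ as an algebra over $I/G$ by means of $(x,v)$. Let $H$ be the stabilizer of $(x,v)$ and $A$ the closure of $\exp(\R v)$. Then $A$ is central in $H$, and $v'$ runs over $\gth$. The fiber of $J_1$ is the sum of the algebras $C_\lambda\{\nu(v')\ge r|v'|\}$ over all $\lambda$ with $\lambda(v)>r|v|$. These weights satisfy $|\lambda|>r$. By lemmas \ref{halfline} and \ref{fiber}, $K_*(J_1)=0$.

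Regard $J_2$ as an algebra over $I/G$ by means of $(x,v')$, and define $H$ and $A$ using $v'\ne0$. The fiber is the sum of the algebras $C_\lambda\{\nu(v)\le r|v|\}$ over all $\lambda$ with $\lambda(v')\ge r|v'|$. These weights satisfy $|\lambda|\ge r$, and so $|\lambda|>r$ by regularity. Hence $K_*(J_2)=0$.

$2^{\rm o}$ A point of the spectrum of $\A_2$ satisfies $\nu'\ge r|v'|$ for all $r$ if and only if $v'=0$. So $\A=\varinjlim B_r$. The images $E_n$ of the groups $K_*(B_{r_n})$ therefore increase and exhaust $K_*(\A)$. The kernels $N_n$ of the maps $p_{r_n}$ in $K$-theory decrease. By $1^{\rm o}$, these maps are onto and $K_*(\A)=E_n\oplus N_n$. Put $P_1=E_1$ and $P_n=E_n\cap N_{n-1}$ for $n>1$. Then $E_n=E_{n-1}\oplus P_n$, and the assertion follows. \cqfd

\section{The inverse index theorem}

\subsection{The orbital Dirac element}

For $x\in Y$, choose a basis $\{e_k\}$ of $\gtg$ orthonormal for $|\cdot|_x$, and put
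$$D_x=\sum_kL_{e_k}\otimes c(e_k)\quad\mbox{on }L^2(G)\otimes Cl(W_x).$$
This is a left invariant elliptic operator on $G$, self-adjoint on the first Sobolev space. The family $D=\{D_x\}$ is equivariant, and its resolvents are norm-continuous in $x$.

We have $D_xc(v)+c(v)D_x=2L_v$. Also $\|\gamma(v)\|\le C|v|$ on $I$, since $Y$ is $G$-compact. For $0<t,s\le1$, the operator $tD_x-sc(v)$ commutes with $\nu(v)$. On the spectral subspace $\nu(v)\le r|v|$ we obtain
\begin{equation}\label{estimate}
(tD_x-sc(v))^2\ge s^2|v|^2-2ts(r+C)|v|.
\end{equation}

\begin{defi-lem}
Give $Q_r$ the trivial $G$-action, and let $G$ act on the Hilbert module $Q_r$ by the multipliers $u_g$. The operator $D-c(v)$ on this module defines an element $\Phi_r\in KK^G(Cl_\tau(Y),Q_r)$.
\end{defi-lem}

\Pf The operator commutes with $u_g$. Let $b\in Cl_\tau(Y)$ be compactly supported and smooth along the orbits. It commutes with $c(v)$ in the graded sense and has a bounded graded commutator with $D$. By properness, $b$ acts as a compactly supported function on $G$. So $b(D-c(v)\pm i)^{-1}$ is a norm-continuous family of compact operators. By (\ref{estimate}), its norm on the subspaces $\nu\le r|v|$ tends to $0$ as $|v|\to\infty$. Hence it belongs to $Q_r$. \cqfd

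Let $\Theta\in K^G_0(Cl_\tau(Y)\otimes C_0(X))$ be the local Bott element, given by the section $z$ on the set $d(x,y)<\varepsilon$. Up to the sign of $z$, it is the element of \cite{Ka88}, 4.4.

\begin{defi}
We put $\Theta_r=\Theta\otimes j^G(\Phi_r\otimes1_{C_0(X)})\in K_0(Q_r\otimes A_X)$.
\end{defi}

The elements $\Phi_r$ and $\Theta_r$ are compatible with the maps $Q_{r'}\to Q_r$, $r'>r$.

\subsection{The formula}

\begin{theo}\label{inverse}
For any proper action, any symbol class $\sigma$ and any $r>0$,
$$\Theta_r\otimes_{A_X}\ind(\sigma)=p_r(\hat\sigma)\in K_*(Q_r).$$
\end{theo}

\Pf \emph{Step 1.} Put $\theta=\Theta\otimes j^G(1\otimes\sigma)=[z,\sigma]\in K^G_*(Cl_\tau(Y)\otimes\gtS)$. Let $\tilde\theta$ be its unique lift to $K^G_*(Cl_\tau(Y)\otimes\Psi_{tr})$. Since the exterior product is commutative,
$$\Theta_r\otimes\ind(\sigma)=\tilde\theta\otimes j^G(\Phi_r\otimes1_{\Psi_{tr}})\otimes[\ev_1].$$
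The product of the last two factors is the cycle with module $Q_r\otimes\cH$, representation $\phi_1$ and operator $D-c(v)$.

For $f\in\cS$ and $a\in C^*(G,Cl_\tau(Y)\otimes\Psi_{tr})$, consider
$$f(tD-sc(v))\,\phi_h(a),\qquad0<t,s,h\le1.$$
By (\ref{estimate}) and lemma \ref{compact}, these elements lie in $Q_r\otimes\K(\cH)$ and depend continuously on the parameters. For a dense set of $a$, the graded commutator of $tD-sc(v)$ with $\phi_h(a)$ is $O(t)$, uniformly in $s$ and $h$. Moving $(s,h)$ linearly from $(t,1)$ to $(1,t)$, we thus get a homotopy of asymptotic morphisms. By subsection \ref{asympt}, the left side of our formula is $\alpha_*(\tilde\theta)$, where
$$\alpha_h(f\hotimes a)=f(D_h)\phi_h(a),\qquad D_h=hD-c(v),\qquad h\to0.$$

\emph{Step 2.} Call $a=a(g,x,v,y,\eta)\in Cl(W_x)$ a test element if it is smooth, compactly supported in $(g,x,v,y)$, and a classical symbol of order $-1$ in $\eta$. We write $\phi_h(a)$ for the image of its quantization in the variables $(y,\eta)$. We claim that, in norm,
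\begin{equation}\label{semi}
D_h\phi_h(a)=\phi_h(c(\mu^\sharp-v)a)+O(h),\qquad h\nu\,\phi_h(a)=\phi_h(\langle\mu,v\rangle a)+O(h).
\end{equation}

Write $u_{\exp te}=\exp(itL^u_e)$. At the point $g\in G$ we have $L^u_e=-L_{\Ad(g^{-1})e}$, up to a constant coming from the modular function. Fix a basis $\{e_k\}$ of $\gtg$. Let $\{e^k\}$ be the dual frame of $\gtg_X$ for the metric, and let $v^k$ be the coordinates of $v$. With the action of sections described in subsection \ref{families}, we get
$$D=-\sum_kc(e^k)L^u_{e_k},\qquad\nu=-\sum_kv^kL^u_{e_k}$$
up to terms of order zero. The operator $L^u_e\otimes1+1\otimes L^X_e$ generates the diagonal representation. Applied to $\phi_h(a)$, it differentiates the quantization of $a$ along $G$, so the result is bounded uniformly in $h$. Thus $-hL^u_e$ may be replaced by $hL^X_e$ with an error $O(h)$. The symbol of $hL_e^X$ is $\langle\mu,e\rangle$, and (\ref{semi}) follows.

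\emph{Step 3.} Let $Z'\subset I\times T^*X$ be the closed set where $\langle\mu,v\rangle\le0$. The maps $p_r\phi_h$ define an asymptotic morphism from $C^*(G,Cl_W(I\times T^*X))$ to $Q_r\otimes\K(\cH)$, which induces $p_rq$. We show that it factors through an asymptotic morphism $\bar\phi$ of the quotient $C^*(G,Cl_W(Z'))$.

Let $a$ be a compactly supported test element. Applying (\ref{semi}) to the element $(\langle\mu,v\rangle\pm i)^{-1}a$, we get
$$f(h\nu)\phi_h(a)-\phi_h(f(\langle\mu,v\rangle)a)\to0$$
for $f(t)=(t\pm i)^{-1}$. By the Stone--Weierstrass theorem, this holds for all $f\in C_0(\R)$. If $a$ is supported outside $Z'$, choose $f\in C_c(0,\infty)$ with $f(\langle\mu,v\rangle)a=a$. In $Q_r$ we have $h\nu\le hr|v|$, and $|v|$ is bounded on the support of $a$. So $f(h\nu)\phi_h(a)$ is zero in $Q_r\otimes\K(\cH)$ for small $h$. This proves the factorization.

\emph{Step 4.} On $Z'$ we have $|\mu^\sharp-v|^2\ge|\mu^\sharp|^2+|v|^2$. Also $\mu$ is proper on $C\cap T^*X$ for any compact set $C\subset\Omega$. Hence the formula
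$$\kappa(f\hotimes a)=f(c(\mu^\sharp-v))\,a|_{Z'}$$
defines an equivariant homomorphism $\kappa:\cS\hotimes Cl_\tau(Y)\otimes\gtS\to Cl_W(Z')$. By subsection \ref{support}, $\kappa_*(\theta)=\omega|_{Z'}$.

We claim that $\alpha$ is asymptotically equal to the composition of the symbol map, $\kappa$ and $\bar\phi$. It suffices to check this for $f(t)=(t\pm i)^{-1}$ and for the quantization of a smooth $a(g,x,y,\eta)$ with compact support in $G\times X\times\Omega$. Let $\chi(|v|)$ be a smooth compactly supported function equal to $1$ on a large interval. Multiplication by $\chi$ changes both sides by an arbitrarily small amount, uniformly in $h$. For $\alpha$ this follows from (\ref{estimate}), and for $\kappa$ from the inequality above. Now
$$a'=\chi\cdot(c(\mu^\sharp-v)\pm i)^{-1}a$$
is a test element, because $a$ vanishes near $S^*_GX$. By (\ref{semi}), we have $(D_h\pm i)\phi_h(a')=\chi\phi_h(a)+O(h)$. This proves the claim.

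Consequently, $\alpha_*(\tilde\theta)=\bar\phi_*(\omega|_{Z'})=p_rq(\omega)=p_r(\hat\sigma)$. \cqfd

\begin{cor}\label{local}
Let $W_G$ be finite and let $X$ be any proper $G$-manifold. Then $\ind(\sigma)$ determines $\sigma|_Y$ for every closed invariant $G$-compact set $Y$.
\end{cor}

\Pf Choose the metric as in lemma \ref{regular}. By theorem \ref{split}, the classes $p_r(\hat\sigma)$ determine $\hat\sigma$. Now use theorem \ref{inverse} and proposition \ref{transfer}. \cqfd

\section{Poincar\'e duality}

In this section $X$ is $G$-compact, and $\A$, $Q_r$, $\Theta_r$ refer to $Y=X$ unless otherwise stated. The first result needs no assumption on $G$.

\begin{theo}\label{dual}
The products with the elements $\Theta_r$ give an isomorphism $\varinjlim_rK^*(Q_r)\to K_*(A_X)$.
\end{theo}

\Pf The product with $\Theta$ is an isomorphism $KK^G_*(Cl_\tau(X),\C)\to K_*(A_X)$, by \cite{Ka88}, 4.9, and \cite{KS03}, 5.4. So we must show that the products with $\Phi_r$ give an isomorphism
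\begin{equation}\label{map}
\varinjlim_rK^*(Q_r(Y))\to KK^G_*(Cl_\tau(Y),\C)
\end{equation}
for $Y=X$.

\emph{Reduction to one orbit.} The definitions of $Q_r(Y)$ and $\Phi_r$ use only the $G$-space $Y$ and the two Euclidean bundles on it. They make sense for any finite $G$-CW complex $Y$ with an equivariant map to $X$, and for open invariant subsets of such a complex. They are natural for proper equivariant maps and for open inclusions, so they commute with suspensions and mapping cones. Hence (\ref{map}) is compatible with the six-term sequences of a closed invariant subset. The sequences on the right exist because a completely positive section can be made equivariant by averaging with a cut-off function.

Neither side of (\ref{map}) changes when $G/H\times D^k$ is replaced by $G/H$. For the left side, note that $W$ is isomorphic to a bundle constant along the disk $D^k$, and then $\nu$ is constant along the disk too. The norm $|v|$ is comparable with a norm constant along the disk. So the two systems of quotients are cofinal in one another. Since $X$ is a finite $G$-CW complex \cite{Il}, the five lemma and induction on dimension reduce the proof to the case $Y=G/H$.

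\emph{The case $Y=G/H$.} Let $x$ be the base point. Write $\gtg=\gtp\oplus\gth$ orthogonally, and put $W'=\tau_x\oplus\gtp$. Then
$$\A=(\K(L^2(G))\otimes Cl(W')\hotimes C_0(\gth,Cl(\gth)))^H.$$
The algebra $\B=(\K(L^2(G))\otimes Cl(W'))^H$ is a direct sum of graded simple algebras $\B_\pi$, each Morita equivalent to $\C$ or $Cl_1$. Here $\pi$ runs over the irreducible graded $H$-equivariant $Cl(W')$-modules, up to change of parity. Let $1_\pi$ be the unit of the multiplier algebra of $\B_\pi$. By equivariant Bott periodicity, the classes
$$\beta_\pi=(1_\pi\A,-c(v))\in KK(\B_\pi,\A)$$
form a basis of $K_*(\A)$.

Let $D_\gtp$ be the part of $D$ given by a basis of $\gtp$. The class
$$d_\pi=(\B_\pi,D_\gtp)\in KK^G(Cl_\tau(Y),\B_\pi)$$
is Morita equivalent to the class of the Dirac operator on the bundle $G\times_H\pi$. Poincar\'e duality for $G/H$ (\cite{Ka22}, 6.1; see also \cite{EEK}) says that the passage from modules to Dirac operators is an isomorphism $KK^H_*(Cl(W'),\C)\to KK^G_*(Cl_\tau(Y),\C)$. Thus the $d_\pi$ form a basis of the right side of (\ref{map}).

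For $e\in\gth$, let $J_e$ be the sum of $L_e$ and of the part of $\gamma(e)$ lying in $Cl(W')$. These operators represent $\gth$ and commute with $\B$ and $D_\gtp$. Let $\{e_k\}$ be an orthonormal basis of $\gth$. Kostant's operator (\cite{Ko}; \cite{FHT}, section 1) is the sum $D_\gth$ of $\sum_kJ_{e_k}c(e_k)$ and of an invariant cubic element of $Cl(\gth)$. It is self-adjoint and satisfies
$$D_\gth^2=\sum_kJ_{e_k}^2+{\rm const},\qquad D_\gth c(v)+c(v)D_\gth=2\nu(v)\quad(v\in\gth).$$
On the range of $1_\pi$, the operator $D^2_\gth$ is a scalar $k_\pi^2$, with $k_\pi\ge0$ and $k_\pi\to\infty$. The difference $D-D_\gtp-D_\gth$ is bounded and invariant. So $\Phi_r$ is represented by the sum of the anticommuting operators $D_\gtp$ and $D_\gth-c(v)$.

For a single orbit there are only countably many non-regular numbers. Take $r$ regular and different from all $k_\pi$. On $1_\pi Q_r$ we have
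$$(D_\gth-c(v))^2=k_\pi^2+|v|^2-2\nu\ge k_\pi^2-r^2.$$
So $D_\gth-c(v)$ is invertible on the sum of the modules $1_\pi Q_r$ with $k_\pi>r$. It commutes with $G$ and, in the graded sense, with $\B$ and $Cl_\tau(Y)$. Hence $p_r(\beta_\pi)=0$ for these $\pi$. By \cite{Sk}, lemma 11, this sum of modules also contributes zero to $\Phi_r$. On the remaining summands $D_\gth$ is bounded, so
\begin{equation}\label{sum}
\Phi_r=\sum_{k_\pi<r}d_\pi\otimes_{\B_\pi}p_r(\beta_\pi).
\end{equation}

Let $k_\pi<r$. The anticommutation relation gives $\|\nu(v')1_\pi\|\le k_\pi|v'|$. Therefore $1_\pi$, as a multiplier of $B_r$, vanishes where $v'\ne0$. It follows that $(1_\pi B_r,-c(v))$ is a cycle, and it lifts $\beta_\pi$ to $B_r$. These lifts are linearly independent because the $\beta_\pi$ are. By theorem \ref{split}, $1^{\rm o}$, the classes $p_r(\beta_\pi)$ with $k_\pi<r$ are independent, and $p_r$ is onto in $K$-theory. So they form a basis of $K_*(Q_r)$.

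By (\ref{sum}), the product with $\Phi_r$ takes the dual basis of $K^*(Q_r)$ to the classes $d_\pi$ with $k_\pi<r$. Letting $r\to\infty$, we see that (\ref{map}) is an isomorphism. \cqfd

\begin{theo}\label{main}
Let $G$ be a Lie group with finite Weyl group, acting properly on a manifold $X$ with compact quotient. There are finitely generated $\Z_2$-graded abelian groups $P_n$ and a commutative diagram
$$\begin{array}{ccc}
K^*_G(T^*_GX)&\stackrel{\ind}{\longrightarrow}&K^*(C^*(G,C_0(X)))\\[3pt]
\downarrow\simeq&&\downarrow\simeq\\[3pt]
\bigoplus_nP_n&\hookrightarrow&\prod_nP_n.
\end{array}$$
In particular, two t-elliptic operators have the same index if and only if their symbol classes are equal.
\end{theo}

\Pf Choose the metric and regular numbers $r_n\to\infty$ by lemma \ref{regular}. The left isomorphism is given by proposition \ref{transfer} and theorem \ref{split}. The latter also identifies $\varprojlim K_*(Q_{r_n})$ with $\prod P_n$. Define the right vertical map by the products with the $\Theta_{r_n}$. The diagram commutes by theorem \ref{inverse}.

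In particular, the product with $\Theta_{r_n}$ maps $K^*(A_X)$ onto $K_*(Q_{r_n})$. The algebra $A_X$ is $KK$-equivalent to an inductive limit of commutative algebras $A_j$ with finitely generated $K$-theory. The class $\Theta_{r_n}$ comes from $K_0(Q_{r_n}\otimes A_j)$ for some $j$. So our surjection factors through the finitely generated group $K^*(A_j)$. Hence $K_*(Q_{r_n})$ and $P_n$ are finitely generated.

It follows that $Q_{r_n}$ has a Spanier--Whitehead dual $Q_n^\vee$ in the bootstrap class \cite{KaSc}. The elements $\Theta_{r_n}$ form a compatible family in the groups $KK(Q_n^\vee,A_X)$. They define a morphism from the homotopy colimit \cite{MN} of the $Q_n^\vee$ to $A_X$. By theorem \ref{dual}, it induces an isomorphism in $K$-theory, so it is a $KK$-equivalence. We get the Milnor sequence
$$0\to{\varprojlim}^1K_{*+1}(Q_{r_n})\to K^*(A_X)\to\varprojlim K_*(Q_{r_n})\to0.$$
The first term vanishes, since the maps of the inverse system are surjective. \cqfd

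\section{Linear actions}

Let $G$ be compact and $V$ a finite-dimensional real orthogonal representation. For $\sigma\in K^*_G(T^*_GV)=KK^G_*(\C,\gtS)$, the distributional index is
$$\ind^{\rm dist}(\sigma)=j^G(\sigma)\otimes[\D]\in K^*(C^*(G)).$$
Here $K^1(C^*(G))=0$ and $K^0(C^*(G))=\Hom(R(G),\Z)$. The value of the index on an irreducible representation is its multiplicity. By theorem \ref{index}, applied to a sphere containing $V$, this is the index of \cite{At}. Denote its range by $\F_G(V)$.

For a torus $T$, this range is known (\cite{DPV}; \cite{Pa}, Introduction). Regard $m\in\Hom(R(T),\Z)$ as a formal series of characters. Then $m\in\F_T(V)$ if and only if the following holds whenever $A$ is the identity component of the stabilizer of a vector of $V$:
\begin{equation}\label{DM}
\mbox{the support of }\ m\cdot\sum_k(-1)^k\Lambda^k_\C(V/V^A)\ \mbox{ has finite image in }\hat A.
\end{equation}
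Any invariant complex structure on $V/V^A$ may be used here.

For connected $G$ with maximal torus $T$, put $\Delta=\prod_{\alpha>0}(1-e^{-\alpha})$, the product over the positive roots. Holomorphic induction $\hol:R(T)\to R(G)$ is given by $\hol(\chi)=\sum_{w\in W_G}w(\chi/\Delta)$.

\begin{theo}\label{linear}
$1^{\rm o}$ For any compact Lie group $G$, we have $K^1_G(T^*_GV)=0$, and $\ind^{\rm dist}$ is injective on $K^0_G(T^*_GV)$. The quotient $\Hom(R(G),\Z)/\F_G(V)$ is torsion free.

$2^{\rm o}$ Let $G$ be connected. An element $m\in\Hom(R(G),\Z)$ belongs to $\F_G(V)$ if and only if $m\circ\hol$ satisfies the conditions {\rm(\ref{DM})}.
\end{theo}

\Pf $1^{\rm o}$ Let $X=V\cup\{\infty\}$ be the unit sphere in $V\oplus\R$. Since $T^*X\times\R\simeq X\times(V\oplus\R)$, the restriction $K^*_G(T^*X)\to K^*_G(T^*_\infty X)$ is onto. It factors through $K^*_G(T^*_GX)$, so we have an exact sequence
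\begin{equation}\label{sphere}
0\to K^*_G(T^*_GV)\to K^*_G(T^*_GX)\to K^*_G(V)\to0.
\end{equation}
Let $i_*:K^*(C^*(G))\to K^*(A_X)$ be the split injection induced by the inclusion of $0$ in $X$. For a symbol on $V$, the action of $C(X)$ on its Hilbert module is homotopic, by dilation, to evaluation at $0$. So its index on $X$ is $i_*(\ind^{\rm dist}(\sigma))$. By (\ref{sphere}) and theorem \ref{main}, $\ind^{\rm dist}$ is injective in both degrees. This proves the first two assertions.

The group $K^*_G(V)$ is free abelian, being the $K$-theory of $C^*(G,Cl(V))$. Hence $K_*(A_X)$ is free, and $K^*(A_X)=\prod P_n$ is torsion free. Suppose that $km=\ind^{\rm dist}(\sigma)$ with $k\ne0$. Then $k\,i_*(m)$ lies in $\bigoplus P_n$, and therefore so does $i_*(m)$. Thus $i_*(m)=\ind(\sigma')$ with $k\sigma'=\sigma$. By (\ref{sphere}), $\sigma'$ comes from $V$, and so $m=\ind^{\rm dist}(\sigma')$.

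$2^{\rm o}$ Necessity is Atiyah's reduction to the torus (\cite{At}, lecture 4). Namely, the product of $\sigma$ with the Dolbeault symbol of $G/T$ lies in
$$K^0_G(T^*_G(V\times G/T))=K^0_T(T^*_TV).$$
For the appropriate complex structure on $G/T$, the multiplicative and induction properties of the index show that its $T$-index is $\ind^{\rm dist}(\sigma)\circ\hol$.

Conversely, let $m\circ\hol$ be the index of $\sigma'\in K^0_T(T^*_TV)$. Let $\Psi'_{tr}\subset\Psi_{tr}$ be the algebras of section 3 for the actions of $T$ and $G$ on $V$. By the Green--Julg theorem, the two groups of symbols are the $K$-groups of $C^*(T,\Psi'_{tr})$ and $C^*(G,\Psi_{tr})$. Let $S$ be the graded $T$-equivariant Clifford module for $\gtt^\perp\subset\gtg$ whose dual has character $\Delta$. Dirac induction is the element
$$\delta\in KK(C^*(T,\Psi'_{tr}),C^*(G,\Psi_{tr}))$$
given on $S\otimes C^*(G,\Psi_{tr})$ by the operator $\sum_kc(e_k)\otimes L^u_{e_k}$, where $\{e_k\}$ is an orthonormal basis of $\gtt^\perp$. Put $\sigma=\sigma'\otimes\delta$.

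The multiplicity of $\pi$ in $\ind^{\rm dist}(\sigma)$ is the pairing of $\sigma$ with the representation of $C^*(G,\Psi_{tr})$ on $\cH\otimes\pi^*$. The product of $\delta$ with this representation is a cycle on $S\otimes\cH\otimes\pi^*$. By lemma \ref{compact}, $C^*(T,\Psi'_{tr})$ acts there by compact operators, so the operator of the cycle can be replaced by $0$. Therefore the multiplicity equals
$$\ind^{\rm dist}(\sigma')(\Delta\cdot\pi)=m(\hol(\Delta\cdot\pi))=|W_G|\,m(\pi).$$
Thus $|W_G|\,m\in\F_G(V)$, and $m\in\F_G(V)$ by $1^{\rm o}$. \cqfd

For example, let $G=SU(2)$ and $V=\C^2$. The theorem identifies $K^0_G(T^*_GV)$ with the group of integral series $\sum_{n\ge0}m(n)S^n(\C^2)$ in which $m(n)$ is an affine function of $n$ for large $n$.

\section{Examples: failure of injectivity}\label{examples}

The first example shows that theorem \ref{main} covers exactly the Lie groups for which its conclusion always holds.

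\begin{prop}
If $W_G$ is infinite, there is a proper $G$-manifold $X$ with compact quotient for which the index map is not injective.
\end{prop}

\Pf The group $W_G$ embeds in the automorphism group of the lattice $\hat T$, which has a torsion free subgroup of finite index. So some $g\in N_G(T)$ acts on $T$ with infinite order. As $Z_G(T)$ is open in $N_G(T)$, the subgroup $G'$ generated by $T$ and $g$ is closed and isomorphic to $T\rtimes\Z$. Let it act on $\R$ by integer translations, and put $X=G\times_{G'}\R$.

The algebra $A_X$ is Morita equivalent to $C_0((\R\times\hat T)/\Z)$. This space is a disjoint union of lines and circles, so $K_*(A_X)$ is free.

Similarly, $\A$ is a direct sum indexed by the $\Z$-orbits of the weights of $\nu$. These weights form a coset of $\hat T$ in $\frac12\hat T$. They span $\gtt^*$, so some weight $\lambda$ has an infinite orbit. The corresponding summand is Morita equivalent to $C_0(\R\times\gtt)$ tensored with a Clifford algebra, and on it $\nu=\lambda(v)$. Its $K$-theory is $\Z$. Let $\sigma\ne0$ be the symbol class for which $\hat\sigma$ is a generator.

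Since $\lambda$ has an infinite orbit, $|\lambda|_x$ is unbounded for $x\in\R$. So for each $r$ the set $\{\lambda(v)>r|v|_x\}$ contains a ball of $\R\times\gtt$. The generator comes from this ball, and hence $p_r(\hat\sigma)=0$. By theorems \ref{inverse} and \ref{dual}, $\ind(\sigma)$ pairs trivially with $K_*(A_X)$. The universal coefficient theorem gives $\ind(\sigma)=0$. \cqfd

The second example shows that the conclusion of corollary \ref{local} does not extend from $G$-compact subsets to the whole manifold.

\begin{ex}{\rm
Let $G=S^1$ act trivially on the complement $X$ of a dyadic solenoid in $S^3$. Then $\gtS=C_0(T^*X)$. By Poincar\'e duality (\cite{Ka22}, 6.1) and the Green--Julg theorem, the symbol group is $KK_*(C_0(X),c_0(\Z))$. The index is computed separately for each character of $G$. So it vanishes on the kernel of the map
$$KK_*(C_0(X),c_0(\Z))\to\prod_\Z KK_*(C_0(X),\C).$$
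The exact sequence of the pair formed by $S^3$ and the solenoid gives $K_0(C_0(X))=\Z[\frac12]$. By the universal coefficient theorem, our kernel contains
$$\ker\Big(\Ext(\Z[\tfrac12],\textstyle\bigoplus\Z)\to\Ext(\Z[\tfrac12],\prod\Z)\Big)\simeq\Hom(\Z[\tfrac12],\prod\Z/\bigoplus\Z).$$
This group is non-zero, because the class of the sequence $(2^{|k|})_{k\in\Z}$ is divisible by all powers of $2$.}
\end{ex}

\appendix

\section{Appendix: Comments on \cite{Ka22}}

These comments refer to version 3 of \cite{Ka22} and explain why the duality proposed there could not be used. Let $G=S^1$ rotate $X=S^2$.

\medskip

\noindent$1^{\rm o}$ \emph{Theorem 7.6.} The algebra $\gtS_{lf}(X)$ is defined as the image of $C_0(X\times\gtg)$ in $C_b(TX)$. Here the map $TX\to X\times\gtg$ has dense range, so $\gtS_{lf}(X)=C_0(S^2\times\R)$. At a pole, the fiber of the orbital Clifford algebra $Cl_\Gamma(X)$ is $\C$. So the fiber of $Cl_\Gamma(X)\otimes_{C(X)}\gtS_{lf}(X)$ is $C_0(\R)$. Contrary to theorem 7.6, this algebra is not $\cR KK$-equivalent to $C(X)$.

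\medskip

\noindent$2^{\rm o}$ \emph{Theorems 7.11 and 10.6.} In the same example,
$$KK^G_0(\gtS_{lf}(X),\C)\simeq KK^G_1(C(S^2),\C)=0.$$
According to theorem 7.11, this group is isomorphic to the even symbol group. But the Dolbeault operator has index $1$, so its symbol class is not zero. The analytical index of theorem 10.6 takes values in this zero group and does not determine the symbol.

\medskip

\noindent$3^{\rm o}$ From \cite{Ka22} we have used only theorems 4.5 and 6.1. They are versions of standard results (see \cite{KS03}, \cite{Ka88}, \cite{EEK}) and do not depend on section 7 of that paper.

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah: \emph{Elliptic operators and compact groups.} Lect. Notes in Math., v. 401, Springer, 1974.

\bibitem{AS} M. F. Atiyah, I. M. Singer: \emph{The index of elliptic operators, I.} Ann. of Math., 87 (1968), 484--530.

\bibitem{BPT} C. Bu, T. P\u adurariu, Y. Toda: \emph{Semiorthogonal decompositions for stacks.} arXiv:2605.25976.

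\bibitem{Co} A. Connes: \emph{Noncommutative geometry.} Academic Press, 1994.

\bibitem{Dad} M. Dadarlat: \emph{Fiberwise $KK$-equivalence of continuous fields of $C^*$-algebras.} J. K-Theory, 3 (2009), 205--219.

\bibitem{Da} B. Davison: \emph{The critical CoHA of a quiver with potential.} Q. J. Math., 68 (2017), 635--703.

\bibitem{DPV} C. De Concini, C. Procesi, M. Vergne: \emph{Vector partition functions and index of transversally elliptic operators.} Transform. Groups, 15 (2010), 775--811.

\bibitem{DZ} S. Dyatlov, M. Zworski: \emph{Mathematical theory of scattering resonances.} Amer. Math. Soc., 2019.

\bibitem{EEK} S. Echterhoff, H. Emerson, H. J. Kim: \emph{$KK$-theoretic duality for proper twisted actions.} Math. Ann., 340 (2008), 839--873.

\bibitem{FHT} D. Freed, M. Hopkins, C. Teleman: \emph{Loop groups and twisted $K$-theory, II.} J. Amer. Math. Soc., 26 (2013), 595--644.

\bibitem{HG} N. Higson, E. Guentner: \emph{Group $C^*$-algebras and $K$-theory.} Lect. Notes in Math., v. 1831, Springer, 2004, 137--251.

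\bibitem{Il} S. Illman: \emph{Existence and uniqueness of equivariant triangulations of smooth proper $G$-manifolds with some applications to equivariant Whitehead torsion.} J. Reine Angew. Math., 524 (2000), 129--183.

\bibitem{KaSc} J. Kaminker, C. Schochet: \emph{Spanier--Whitehead $K$-duality for $C^*$-algebras.} arXiv:1609.00409.

\bibitem{Ka88} G. Kasparov: \emph{Equivariant $KK$-theory and the Novikov conjecture.} Invent. Math., 91 (1988), 147--201.

\bibitem{Ka16} G. Kasparov: \emph{Elliptic and transversally elliptic index theory from the viewpoint of $KK$-theory.} J. Noncommut. Geom., 10 (2016), 1303--1378.

\bibitem{Ka22} G. Kasparov: \emph{$K$-theory and index theory on manifolds with a proper Lie group action.} arXiv:2210.02332, preliminary version 3, May 2024.

\bibitem{KS03} G. Kasparov, G. Skandalis: \emph{Groups acting properly on ``bolic'' spaces and the Novikov conjecture.} Ann. of Math., 158 (2003), 165--206.

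\bibitem{Ko} B. Kostant: \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups.} Duke Math. J., 100 (1999), 447--501.

\bibitem{MN} R. Meyer, R. Nest: \emph{The Baum--Connes conjecture via localisation of categories.} Topology, 45 (2006), 209--259.

\bibitem{Pa} P.-E. Paradan: \emph{On the structure of $K_G(T_GM)$.} arXiv:1209.3852.

\bibitem{Sk} G. Skandalis: \emph{Some remarks on Kasparov theory.} J. Funct. Anal., 56 (1984), 337--347.

\bibitem{SV} \v S. \v Spenko, M. Van den Bergh: \emph{Semi-orthogonal decompositions of GIT quotient stacks.} Selecta Math., 27 (2021), article 16.

\end{thebibliography}
\end{document}
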